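# A short proof of Viselter's extension theorem for subproduct systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viselter gave sufficient conditions for a covariant representation of a subproduct system to have a Wold decomposition and to extend to a $*$-representation of the Toeplitz algebra. We prove this theorem by elementary Hilbert space computations, without dilation theorems, inductive limits, gauge actions or crossed products. The proof removes one hypothesis and also covers $W^*$-correspondences. We then show that Viselter's conditions hold exactly when the Poisson transforms converge to a $*$-homomorphism. They are not necessary for extendability, even when the first fibre is two-dimensional.

## 1. The theorem

Let $X=(X(n))_{n\ge0}$ be a *standard subproduct system* over a $C^*$-algebra $M$ [SS, V1]. Thus each $X(n)$ is a $C^*$-correspondence over $M$, $X(0)=M$, and $X(m+n)$ is an orthogonally complemented sub-bimodule of $X(m)\otimes X(n)$. Let $p_{m+n}$ denote the projection onto it. The product $\zeta\eta=p_{m+n}(\zeta\otimes\eta)$ is associative.

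On the Fock module $\mathcal F=\bigoplus_nX(n)$ define shifts by $S_m(\zeta)\eta=\zeta\eta$, for $m\ge0$ and $\zeta\in X(m)$. The *Toeplitz algebra* $\mathcal T(X)\subseteq\mathcal L(\mathcal F)$ is the $C^*$-algebra they generate.

A *representation* of $X$ on a Hilbert space $H$ will mean a completely contractive covariant representation. This is a family of linear maps $T_n:X(n)\to B(H)$ such that $\sigma=T_0$ is a nondegenerate $*$-representation,

$$T_{m+n}(\zeta\eta)=T_m(\zeta)T_n(\eta)\qquad(\zeta\in X(m),\ \eta\in X(n)),\tag{1}$$

and each map

$$\widetilde T_n:X(n)\otimes_\sigma H\to H,\qquad \eta\otimes h\mapsto T_n(\eta)h,$$

is a contraction. The last condition is the usual equivalent form of complete contractivity [MS1, Lemma 3.5]. We say that $T$ *extends* if there is a $*$-representation $\pi$ of $\mathcal T(X)$ with $\pi(S_m(\zeta))=T_m(\zeta)$ for all $m$ and $\zeta$.

Put $P_n=\widetilde T_n\widetilde T_n^*$ and $\Delta=(I-P_1)^{1/2}$, and let $D=\overline{\Delta H}$. We have $P_0=I$. Each $P_n$ commutes with $\sigma(M)$, because $\widetilde T_n$ intertwines the left actions of $M$.

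Equation (1) says that $\widetilde T_m(I\otimes\widetilde T_n)=\widetilde T_{m+n}(p_{m+n}\otimes I)$. Multiplying each side by its adjoint gives

$$\widetilde T_m(I\otimes P_n)\widetilde T_m^*=P_{m+n}.\tag{2}$$

So the $P_n$ decrease to a strong limit $Q\in\sigma(M)'$, and

$$\widetilde T_m(I\otimes\Delta^2)\widetilde T_m^*=P_m-P_{m+1},\qquad \widetilde T_m(I\otimes Q)\widetilde T_m^*=Q.\tag{3}$$

The representation is *pure* if $Q=0$, and *fully coisometric* if $P_n=I$ for all $n$.

Viselter's two conditions, imposed for all $\zeta\in X(m)$ and $h\in H$, are

$$\Delta T_m(\zeta)^*T_m(\zeta)\Delta=\sigma(\langle\zeta,\zeta\rangle)\Delta\qquad(m\ge0),\tag{R}$$

$$\lim_{n\to\infty}\big\|(p_{m+n}\otimes Q)(\zeta\otimes\widetilde T_n^*h)\big\|=\|T_m(\zeta)Qh\|\qquad(m\ge1).\tag{L}$$

We also allow the *$W^*$-setting*. There $M$ is a von Neumann algebra, the $X(n)$ are $W^*$-correspondences, $\sigma$ is normal, and tensor products and sums of modules are replaced by their self-dual completions. Completing a module $Y$ does not change the Hilbert space $Y\otimes_\sigma H$. Indeed, $Y$ is dense in its completion for the seminorms $\omega(\langle y,y\rangle)^{1/2}$, $\omega\in M_*^+$ [BDH], and $\|y\otimes h\|$ is such a seminorm. So in both settings $\mathcal F\otimes_\sigma H=\bigoplus_nX(n)\otimes_\sigma H$, and identities may be checked on elementary tensors.

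**Theorem A.** *In either setting, let $T$ be a representation of $X$ satisfying* (R).

1. *$Q$ is a projection, $QH$ reduces $T$, and $Z=T|_{QH}$ is fully coisometric. There is a unitary $W:H\to(\mathcal F\otimes_\sigma D)\oplus QH$ with*
$$WT_m(\zeta)W^*=(S_m(\zeta)\otimes I_D)\oplus Z_m(\zeta)\qquad(m\ge0,\ \zeta\in X(m)).$$
2. *If $T$ also satisfies* (L), *then $Z$ and $T$ extend.*

## 2. Previous results and what is new

For product systems of $C^*$-correspondences, Pimsner [Pi] proved that a representation extends if and only if it is isometric. Muhly and Solel [MS2] proved the corresponding Wold decomposition. Arveson [A] treated the symmetric subproduct system.

For general subproduct systems the result is due to Viselter [V1]. His Theorem 5.1 is Theorem A in the $C^*$-setting, with the further assumption that every $\widetilde T_n$ is a partial isometry. That assumption together with (R) is called *relative isometricity*. The theorem contains his two main extension results:

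- the pure case [V1, Theorem 3.8], where (L) is vacuous;
- the fully coisometric case [V1, Theorem 4.3], where (R) is vacuous.

Later work applies the pure case [V2] and its Poisson kernel [STV]. I know of no proof of the general theorem other than the original one, which has four stages.

1. A dilation theorem yields the Wold decomposition [V1, Theorems 2.22 and 3.7].
2. A second dilation is built on an inductive limit of Hilbert spaces [V1, Theorem 4.1].
3. Under (L) this dilation is shown to be trivial, which leads to a norm inequality for *homogeneous* $*$-polynomials [V1, Lemma 4.7].
4. The degrees are combined using the gauge action. A theorem of Abadie, Eilers and Exel [AEE] identifies $\mathcal T(X)$ with a crossed product by a Hilbert bimodule, whose universal property gives the extension.

**The new proof.** We replace stages 2–4 by one observation: under (L), the Poisson kernels of $T$ asymptotically intertwine the shifts as well as their adjoints. This gives the norm inequality for all $*$-polynomials at once. We replace stage 1 by writing down the unitary directly. The whole proof is in Section 3 and uses no result of [V1].

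**Further results.** The partial isometry assumption is not needed. The theorem holds in the $W^*$-setting, where stage 4 is unavailable [V1, Remark 4.9]. Section 4 characterizes the representations satisfying (R) and (L). Section 5 answers negatively the question, raised after [V1, Remark 4.9], whether (L) is necessary for extendability when $X(1)$ is a finite-dimensional Hilbert space.

**Sources of the ideas.** The kernels are Popescu's [Po], adapted to subproduct systems in [SS, V1]. They are used there to obtain completely positive maps and von Neumann inequalities. Identity (7) below is an asymptotic form of the multiplicative domain argument [C], and a degree-by-degree version appears in [V1, Remark 4.4]. Section 3.2 follows the classical wandering subspace proof of the Wold decomposition; compare [MS2].

## 3. Proof of Theorem A

All limits in $r$ are taken as $r\uparrow1$. Given isometries $K_r:H\to\mathcal F\otimes_\sigma H$ for $0<r<1$, and operators $a\in\mathcal T(X)$ and $b\in B(H)$, write

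$$a\sim b\quad\text{if}\quad\|(a\otimes I)K_rh-K_rbh\|\to0\ \text{ for every }h\in H.$$

**Lemma.** *If $S_m(\zeta)\sim T_m(\zeta)$ and $S_m(\zeta)^*\sim T_m(\zeta)^*$ for all $m$ and $\zeta$, then $T$ extends. The extension $\pi$ satisfies $a\sim\pi(a)$ for all $a$.*

*Proof.* The pairs $(a,b)$ with $a\sim b$ form a norm-closed linear space. They form an algebra, because

$$(aa'\otimes I)K_r-K_rbb'=(a\otimes I)\big[(a'\otimes I)K_r-K_rb'\big]+\big[(a\otimes I)K_r-K_rb\big]b'.$$

Moreover, $a\sim b$ implies $\|bh\|=\lim\|(a\otimes I)K_rh\|\le\|a\|\|h\|$.

Hence $\|f(T)\|\le\|f(S)\|$ for every polynomial $f$, without constant term, in the generators and their adjoints. So $f(S)\mapsto f(T)$ is a well-defined contractive $*$-homomorphism, and it extends by continuity to $\mathcal T(X)$. The last assertion follows from closedness. ∎

### 3.1. The fully coisometric case

Let $T$ be fully coisometric and satisfy (L). Each $\widetilde T_n^*$ is an isometry, so

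$$K_rh=\sqrt{1-r^2}\ \bigoplus_{n\ge0}r^n\,\widetilde T_n^*h\tag{4}$$

defines an isometry $H\to\mathcal F\otimes_\sigma H$. Its adjoint is given by $K_r^*(\eta\otimes h)=\sqrt{1-r^2}\,r^nT_n(\eta)h$ for $\eta\in X(n)$.

Fix $\zeta\in X(m)$, and put $s=S_m(\zeta)\otimes I$ and $t=T_m(\zeta)$. By (1),

$$K_r^*s=r^m\,tK_r^*.\tag{5}$$

Taking adjoints gives $\|s^*K_r-K_rt^*\|=(1-r^m)\|t\|\to0$. Thus $S_m(\zeta)^*\sim T_m(\zeta)^*$. When $m=0$, replacing $\zeta$ by $\zeta^*$ also gives $S_0(\zeta)\sim T_0(\zeta)$.

Let $m\ge1$. Since $Q=I$, condition (L) says that $\|s\widetilde T_n^*h\|\to\|th\|$. The vectors $s\widetilde T_n^*h$ lie in the mutually orthogonal spaces $X(m+n)\otimes_\sigma H$. The Abel means of a convergent sequence tend to its limit, so

$$\|sK_rh\|^2=(1-r^2)\sum_{n\ge0}r^{2n}\|s\widetilde T_n^*h\|^2\longrightarrow\|th\|^2.\tag{6}$$

By (5) we have $(sK_rh,K_rth)=r^m\|th\|^2$. Therefore

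$$\|sK_rh-K_rth\|^2=\|sK_rh\|^2+(1-2r^m)\|th\|^2,\tag{7}$$

which tends to $0$ by (6). Thus $S_m(\zeta)\sim T_m(\zeta)$, and $T$ extends by the Lemma.

### 3.2. The Wold decomposition

Now let $T$ be any representation satisfying (R). The case $m=0$ and the nondegeneracy of $\sigma$ give $\Delta^2=\Delta$. So $\Delta$ is the projection onto $D$.

Polarizing (R) gives $\Delta T_n(\zeta)^*T_n(\eta)\Delta=\sigma(\langle\zeta,\eta\rangle)\Delta$. This says that the restriction $U_n$ of $\widetilde T_n$ to $X(n)\otimes_\sigma D$ is an isometry. By (3), its range projection is

$$U_nU_n^*=\widetilde T_n(I\otimes\Delta)\widetilde T_n^*=P_n-P_{n+1}.$$

These projections sum to $I-Q\le I$, so they are mutually orthogonal. Hence $Q$ is a projection, and the $U_n$ combine into an isometry

$$U:\mathcal F\otimes_\sigma D\to H,\qquad U(\eta\otimes d)=T_n(\eta)d\quad(\eta\in X(n)),$$

with range $(I-Q)H$. By (1), $T_m(\zeta)U=U(S_m(\zeta)\otimes I_D)$. In particular, $(I-Q)H$ is invariant under $T$.

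By (3) again, $A_n=\widetilde T_n(I\otimes Q)$ satisfies $A_nA_n^*=Q$. So $\widetilde T_n$ maps $X(n)\otimes_\sigma QH$ coisometrically onto $QH$. Thus $QH$ is also invariant, and $Z=T|_{QH}$ is fully coisometric. Setting $Wh=(U^*h,Qh)$ proves part 1.

For $h\in QH$ we have $\widetilde Z_n^*h=(I\otimes Q)\widetilde T_n^*h$. So if $T$ satisfies (L), then so does $Z$, and $Z$ has an extension $\pi_Z$ by Section 3.1. Then

$$\pi(a)=W^*\big((a\otimes I_D)\oplus\pi_Z(a)\big)W$$

extends $T$. This proves part 2. ∎

## 4. What the hypotheses mean

The remaining sections are not needed for Theorem A.

For an arbitrary representation $T$, put $\Delta_r=(I-r^2P_1)^{1/2}$ and define the Poisson kernel

$$K_rh=\bigoplus_{n\ge0}r^n(I\otimes\Delta_r)\widetilde T_n^*h.$$

This agrees with (4) when $T$ is fully coisometric. By (2),

$$K_r^*K_r=\sum_{n\ge0}r^{2n}(P_n-r^2P_{n+1})=I.$$

Also $K_r^*(\eta\otimes h)=r^nT_n(\eta)\Delta_rh$. Hence (5) and (7) still hold, with $s$ and $t$ as before.

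We will use one further observation, also made in [V1, Remark 4.4]:

$$\text{the sequence }\ \|s\widetilde T_n^*h\|\ \text{ is nonincreasing in }n.\tag{8}$$

To see this, let $C$ be the contraction on $\mathcal F\otimes_\sigma H$ that acts on $X(k)\otimes_\sigma H$ as $(p_{k+1}\otimes I)(I\otimes\widetilde T_1^*)$. It commutes with $s$ by associativity, and $C\widetilde T_n^*=\widetilde T_{n+1}^*$ by (1). So $s\widetilde T_{n+1}^*h=Cs\widetilde T_n^*h$, which proves (8).

Consequently, for fully coisometric $T$, condition (L) is *equivalent* to the convergence in (6) for all $m\geq 1$, $\zeta$ and $h$.

**Theorem B.** *A representation $T$ satisfies* (R) *and* (L) *if and only if the weak operator limit*

$$\pi(a)=\lim_{r\uparrow1}K_r^*(a\otimes I)K_r$$

*exists for every $a\in\mathcal T(X)$ and defines a $*$-homomorphism. In that case the limit is strong and $\pi$ extends $T$.*

*Proof.* First note that if (R) holds, then $QH$ reduces $T$, so $K_r$ restricts on $QH$ to the kernel (4) of $Z$.

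Assume (R) and (L), and let $\pi$ be the extension from Theorem A. It suffices to show that

$$(a\otimes I)K_rh-K_r\pi(a)h\to0.$$

For $h\in QH$ this follows from Section 3.1 and the Lemma. For $h\in(I-Q)H$, the vectors $K_rh$ converge to $U^*h$ coordinatewise. They converge in norm because $\|K_rh\|=\|h\|=\|U^*h\|$. The same holds for $\pi(a)h$, so the displayed difference tends to $(a\otimes I)U^*h-U^*\pi(a)h=0$.

Conversely, suppose that the limit $\pi$ exists and is a $*$-homomorphism. By (5), $\pi(S_m(\zeta))=t$. Hence

$$\|sK_rh\|^2\to\big(\pi(S_m(\zeta)^*S_m(\zeta))h,h\big)=\|th\|^2,\tag{9}$$

and (7) gives $sK_rh-K_rth\to0$. We look at two components of this limit.

For $m=1$, the component of degree $0$ gives $\Delta T_1(\zeta)=0$. So $\Delta(I-\Delta^2)=\Delta P_1=0$, and the positive operator $\Delta$ is a projection.

For general $m$ and $h\in D$, the component of degree $m$ gives $\zeta\otimes h=(I\otimes\Delta)\widetilde T_m^*th$. Taking the inner product with $\zeta\otimes h$ yields $(\sigma(\langle\zeta,\zeta\rangle)h,h)=\|th\|^2$. This is (R).

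Now (9), for $h\in QH$, is the convergence (6) for $Z$. By (8), $Z$ satisfies (L). Since $QH$ reduces $T$, we have $(I\otimes Q)\widetilde T_n^*=\widetilde Z_n^*Q$, so $T$ satisfies (L) as well. ∎

**Corollary.** *In the $C^*$-setting, a fully coisometric representation satisfies* (L) *as soon as it satisfies* (L) *for $m=1$ and all $\zeta$ in a total subset of $X(1)$.*

*Proof.* By (6) and (7), $S_1(\zeta)\sim T_1(\zeta)$ for these $\zeta$. Their $m$-fold products are total in $X(m)$, and the pairs $a\sim b$ form a closed algebra. So $S_m(\zeta)\sim T_m(\zeta)$ for all $m\ge1$ and $\zeta\in X(m)$. This gives the convergence in (6), and hence (L) by (8). ∎

## 5. Two examples

### The symmetric system

Let $X(n)$ be the $n$th symmetric tensor power of $\mathbb C^d$, and let $T$ be fully coisometric. Viselter proves by multinomial estimates that (L) holds exactly when $T_1(e_1),\dots,T_1(e_d)$ are normal [V1, theorem following Example 4.10]. The Corollary shortens this too.

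Put $s=S_1(e_i)\otimes I$ and $t=T_1(e_i)$. On $X(n)\otimes H$, the canonical commutation relation reads

$$(n+1)s^*s=I+n\,ss^*.$$

By (1), $s^*\widetilde T_n^*=\widetilde T_{n-1}^*t^*$ for $n\ge1$. Therefore

$$\|s\widetilde T_n^*h\|^2=\frac{\|h\|^2+n\|t^*h\|^2}{n+1}\longrightarrow\|t^*h\|^2.$$

By the Corollary, (L) holds if and only if $\|t^*h\|=\|th\|$ for all $i$ and $h$. This is normality.

### Condition (L) is not necessary

Take $M=\mathbb C$, and let $X(1)=\mathbb C^2$ have orthonormal basis $e_x,e_y$. Let $X(n)$ be spanned by the tensors $e_w$, where $w$ is a word of length $n$ in $x,y$ containing $y$ at most once. Subwords of such words have the same property, so $X$ is a standard subproduct system. It is of the subshift type considered in [SS, §12].

On $H=\mathbb C$, let $T_n(e_w)$ be $1$ if $w=x^n$ and $0$ otherwise. Then (1) holds and $\widetilde T_n^*1=e_{x^n}$, so $T$ is a fully coisometric representation. Condition (L) fails, because for every $n$

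$$\|p_{n+1}(e_y\otimes e_{x^n})\|=1\ne0=|T_1(e_y)|.$$

Nevertheless $T$ extends. Write $S_x=S_1(e_x)$ and $S_y=S_1(e_y)$, and consider the unit vectors

$$v_r=\sqrt{1-r^2}\,\sum_{n\ge0}r^ne_{x^ny}.$$

Direct computation gives

$$S_yv_r=0,\qquad\|S_y^*v_r\|^2=1-r^2,\qquad S_x^*v_r=rv_r,\qquad\|S_xv_r-v_r\|^2=2-2r.$$

With respect to the isometries $\lambda\mapsto\lambda v_r$, we therefore have $S_x\sim1$, $S_x^*\sim1$, $S_y\sim0$ and $S_y^*\sim0$. Every shift is a polynomial in $S_x$ and $S_y$, so the Lemma shows that $T$ extends.
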